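\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the $L^2$ restriction bound for $GL_3$ Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main result}
How much of the mass of a Laplace eigenfunction can sit on a submanifold? For
compact manifolds this was answered by Burq, G\'erard and Tzvetkov \cite{BGT},
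after work of Reznikov \cite{Rez} on hyperbolic surfaces. Their bounds are
powers of the eigenvalue. Hecke--Maass forms are expected to be far smaller,
and Sarnak \cite{Sar} explains how this expectation is tied to the Lindel\"of
hypothesis.

The expected bound is known unconditionally in only a few cases. Ghosh,
Reznikov and Sarnak \cite{GRS} obtained it for a Maass form on $SL_2(\Z)$
restricted to the imaginary axis. Li and Young \cite{LY} obtained it for the
restriction from $GL_3$ to $GL_2$. The extension to higher rank by Li, Liu and
Young \cite{LLY} assumes the Lindel\"of hypothesis, among other conjectures.

This paper gives a new and much shorter proof of the theorem of Li and Young.

\begin{theorem}\label{thm:main}
Let $F$ be a tempered Hecke--Maass cusp form for $SL_3(\Z)$, with Laplace
eigenvalue $\lambda_F(\Delta)$ and first Fourier coefficient $A_F(1,1)$. Then
\begin{equation}
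N(F):=\int_0^\infty\int_{SL_2(\Z)\bs\mathcal H^2}
\Big|F\begin{pmatrix}z_2y_1&\\&1\end{pmatrix}\Big|^2
\frac{dx_2\,dy_2}{y_2^2}\frac{dy_1}{y_1}
\ll_\eps\lambda_F(\Delta)^\eps|A_F(1,1)|^2
\end{equation}
for every $\eps>0$, where
$z_2=y_2^{-1/2}\left(\begin{smallmatrix}y_2&x_2\\0&1\end{smallmatrix}\right)$.
\end{theorem}

Remarks. The coefficient $A_F(1,1)$ is taken relative to Jacquet's Whittaker
function, as in \cite{Gol} and \cite{LY}. Both sides scale in the same way, so
the normalization of $F$ is irrelevant.

As in \cite{LY}, we first express $N(F)$ as a mean square of $GL_3\times GL_2$
$L$-functions. Li and Young divide this family into ten cases. They then apply
the Kuznetsov formula, the large sieve, the $GL_3$ Voronoi formula and the
large sieve again, estimating the integral transforms uniformly in $F$. For
fixed $F$ this strategy is due to Young \cite{You}, and it has since been
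streamlined; see \cite{LLi} and the references there. Those versions are stated
for fixed $F$, and they still rest on a spectral large sieve.

Our proof uses neither summation formula and no large sieve inequality. It
contains no Kloosterman sums and no oscillatory integrals to estimate, and one
argument covers every range of the parameters. In exchange we use the basic
properties of the archimedean Kirillov model (Theorem \ref{thm:Kir}), which are
qualitative. The only estimate on Hecke eigenvalues that we quote is the
Rankin--Selberg bound \eqref{eq:RS}, which is also needed in \cite{LY}.

For self-dual forms of norm one, $A_F(1,1)\ll\lambda_F(\Delta)^\eps$ by
Ramakrishnan and Wang \cite{RW}. So we also recover the following consequence
drawn in \cite{LY}.

\begin{corollary}
If in addition $F$ is self-dual and has $L^2$ norm one, then
$N(F)\ll_\eps\lambda_F(\Delta)^\eps$.
\end{corollary}

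Here is the plan. Section \ref{sec:back} lists the standard results that we
quote, and Section \ref{sec:norm} passes from $N(F)$ to $L$-functions. Section
\ref{sec:mean} reduces the problem to one mean value estimate, Theorem
\ref{thm:mean}. To prove it we replace $F$ by another vector $\phi$ in the same
representation, whose Whittaker function is a bump function on $GL_2(\R)$. We
then average the restriction norm of $\phi$ over unipotent translates.
Plancherel's formula on $\R^2$ shows that this average detects every member of
the family (Section \ref{sec:test}). Periodicity and unfolding bound it from
above, provided that high in the cusp we unfold along the other maximal
parabolic subgroup (Section \ref{sec:upper}). Section \ref{sec:end} compares
the two bounds.

\section{Acknowledgements}
The reduction in Section \ref{sec:norm} is that of Li and Young, and we reprove
the part we need. Their use of the Voronoi formula is the counterpart of our
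Lemma \ref{lem:horo}. Bounding a spectral mean by positivity and a choice of
test vector is the method of Bernstein and Reznikov \cite{BR}. Frahm and Su
\cite{FS} took a first step toward applying it to Rankin--Selberg
$L$-functions, and Blomer \cite{Blo} bounded a $GL_n\times GL_n$ moment by
Parseval's formula and unfolding. Bump functions in the Kirillov model and
unipotent translates serve as test vectors in \cite{MV}; see also \cite{JN} and
\cite{BKL}. The idea of twisting such a bump by a character of the lower
triangular group, and of controlling it through the center of the enveloping
algebra, comes from Nelson \cite{Nel}. Inequality \eqref{eq:Gal} is the one
behind Gallagher's proof of the large sieve \cite{Gal}.

\section{Background on automorphic representations}\label{sec:back}
Throughout, $\eps>0$ is small, and implied constants may depend on $\eps$ but
never on $F$. We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/|y|$. Let
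$G=GL_3(\R)$, let $H=GL_2(\R)$ be embedded in its upper left corner, and let
$\Gamma=GL_2(\Z)$. Let $U_k\subset GL_k(\R)$ be the upper triangular unipotent
group, with the character $\psi(\nu)=e(\sum_j\nu_{j,j+1})$. For $x\in\R$ and a
column vector $u\in\R^2$ put
\[
\mathbf n(x)=\begin{pmatrix}1&x\\&1\end{pmatrix}\in H,\qquad
[u]=\begin{pmatrix}I_2&u\\&1\end{pmatrix}\in G .
\]
Then $h[u]=[hu]h$ for $h\in H$. We use two systems of coordinates for Haar
measure on $H$:
\begin{align}
h&=\mathbf n(x)\begin{pmatrix}y&0\\b_1&b_2\end{pmatrix},&
dh&=\frac{dx\,dy\,db}{y^2|b_2|},\label{eq:Bruhat}\\
h&=\mathbf n(x)\diag(a_1,a_2)k,&
dh&=\frac{a_2}{a_1}\,dx\,d^\times a_1\,d^\times a_2\,dk,\label{eq:Iwasawa}
\end{align}
where $b=(b_1,b_2)$, $a_1,a_2>0$ and $k\in O_2(\R)$. Omitting $dx$ gives the
measure on $U_2\bs H$. Up to an absolute constant,
$N(F)=\int_{\Gamma\bs H}|F(h)|^2dh$.

\begin{theorem}[Kirillov model; \cite{JS}, \cite{Bar}, {\cite[Proposition 5]{Jac}}]
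\label{thm:Kir}
Let $\mathcal W$ be the smooth $\psi$-Whittaker model of an irreducible unitary
generic representation of $GL_k(\R)$. Then
$(\int_{U_{k-1}\bs GL_{k-1}(\R)}|W|^2)^{1/2}$ is a $GL_k(\R)$-invariant norm on
$\mathcal W$. Every smooth function on $GL_{k-1}(\R)$ which transforms on the
left by $\psi$ under $U_{k-1}$, and has compact support modulo $U_{k-1}$, is
the restriction of exactly one $W\in\mathcal W$.
\end{theorem}

Let $i\alpha_1,i\alpha_2,i\alpha_3$ be the Langlands parameters of $F$, in any
order. Thus $F$ has the same eigenvalues under the invariant differential
operators as the function $a_1^{1+i\alpha_1}a_2^{i\alpha_2}a_3^{-1+i\alpha_3}$
of the Iwasawa coordinates on $G$. The $\alpha_j$ are real and have sum zero.
Put
\begin{equation}\label{eq:T}
T=2+\max_j|\alpha_j|,\qquad d_{jk}=1+|\alpha_j-\alpha_k|,
\qquad\text{so that}\quad T\asymp d_{12}+d_{13}\asymp\lambda_F(\Delta)^{1/2}.
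\end{equation}
Let $\pi$ be the space of smooth vectors in the representation generated by
$F$. For $\phi\in\pi$ set
$W_\phi(g)=\int_{U_3(\Z)\bs U_3}\phi(\nu g)\overline{\psi(\nu)}\,d\nu$. With
$\lambda_F(m,n)=A_F(m,n)/A_F(1,1)$ and $\delta_{m,n}=\diag(mn,m)\in H$, every
$\phi\in\pi$ has the Fourier expansion (\cite{Sha}, \cite[\S6.2]{Gol})
\begin{equation}\label{eq:Fourier}
\phi(g)=\sum_{m,n\ge1}\frac{\lambda_F(m,n)}{mn}
\sum_{\gamma\in U_2(\Z)\bs\Gamma}W_\phi(\delta_{m,n}\gamma g).
\end{equation}
By \cite{Mol} or \cite{XLi},
\begin{equation}\label{eq:RS}
\sum_{m,n\ge1}\frac{|\lambda_F(m,n)|^2}{(m^2n)^{1+\eps}}\ll T^\eps .
\end{equation}

We give $\pi$ the norm $\|\phi\|^2=\int_{U_2\bs H}|W_\phi|^2$. It is
$G$-invariant, and hence proportional to the $L^2$ norm. The matrix units
$E_{ij}$ act on $\pi$ by right differentiation. Let $\|\phi\|_k$ be the sum of
$\|\mathcal E\phi\|$ over all words $\mathcal E$ of length at most $k$ in the
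$E_{ij}$.

Let $w$ be the antidiagonal permutation matrix, and put
$g^*=w\,{}^tg^{-1}w$ and $\phi^*(g)=\overline{\phi(g^*)}$. The form $F^*$ is the
complex conjugate of the dual of $F$. It has the same parameters and Hecke
eigenvalues as $F$, so it is a multiple of $F$. Therefore $\phi\mapsto\phi^*$
maps $\pi$ to itself. It preserves the $L^2$ norm, and so
\begin{equation}\label{eq:star}
E_{ij}\phi^*=-(E_{4-j,4-i}\phi)^*,\qquad \|\phi^*\|_k=\|\phi\|_k\quad(k\ge0).
\end{equation}

Put $C_{jj}=E_{jj}+j-2-z$, and $C_{ij}=E_{ij}$ for $i\ne j$. The Capelli
determinant of $(C_{ij})$ is central in the enveloping algebra \cite{HU}, and
on $\pi$ we have
\begin{equation}\label{eq:Capelli}
\sum_{p\in S_3}\sgn(p)\,C_{1p(1)}C_{2p(2)}C_{3p(3)}=\prod_{j=1}^3(i\alpha_j-z).
\end{equation}
(To find the scalar, apply the left side to the power function above and
evaluate at the identity. Only the diagonal term survives.)

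We turn to $GL_2$. Let $f$ be an even Hecke--Maass cusp form for $SL_2(\Z)$
with eigenvalue $\frac14+\tau^2$, or the Eisenstein series
$E(\cdot,\half+i\tau)$. In both cases we may take $\tau>0$, and the Hecke
eigenvalues $\lambda_f(n)$ are real. Let $\Sigma$ be the set of representations
$\sigma$ of $H$ generated by the functions $|\det|^{it}f$ with $t\in\R$. The
Langlands parameters of $\sigma$ are $iX$ and $iY$, where
\[
X=t+\tau,\qquad Y=t-\tau .
\]
A smooth vector $\varphi\in\sigma$ has a Whittaker function $V_\varphi$, and
\begin{equation}\label{eq:GL2Fourier}
\int_0^1\varphi(\mathbf n(x)h)e(-nx)\,dx
=\frac{\lambda_f(n)}{n^{1/2+it}}V_\varphi(\diag(n,1)h)\qquad(n\ge1).
\end{equation}
Following Theorem \ref{thm:Kir}, we identify $\varphi$ with
$y\mapsto V_\varphi(\diag(y,1))$, and give $\sigma$ the norm of
$L^2(\R^\times,d^\times y)$. In this model $E_{11}=y\partial_y$,
$E_{12}=2\pi iy$, and
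\begin{equation}\label{eq:GL2Lie}
E_{22}=iX+iY-y\partial_y,\qquad
E_{21}=-\frac{1}{2\pi iy}(y\partial_y-\half-iX)(y\partial_y-\half-iY).
\end{equation}
The last formula restates the Casimir relation
$(E_{11}-\half)(E_{22}+\half)-E_{12}E_{21}=-XY$. Let $\mathcal B_\sigma$ be an
orthonormal basis of $\sigma$ consisting of $SO_2(\R)$-eigenvectors, and let
$\varphi_\sigma$ be its spherical member.

\begin{theorem}[Spectral theorem; see \cite{GJ}]\label{thm:spec}
There is a positive measure $d\sigma$ on $\Sigma$ such that, for every smooth
and rapidly decreasing function $P$ on $\Gamma\bs H$,
\[
\int_\Sigma\sum_{\varphi\in\mathcal B_\sigma}
\Big|\int_{\Gamma\bs H}P\overline\varphi\,dh\Big|^2d\sigma
\le\int_{\Gamma\bs H}|P|^2dh .
\]
Suppose that $P$ is right $O_2(\R)$-invariant and orthogonal to all functions
of $|\det h|$. Then equality holds, and only $\varphi_\sigma$ contributes.
\end{theorem}

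Our choice of norm on $\sigma$ puts the usual harmonic weights into $d\sigma$.
We never need a formula for this measure.

\section{From the restriction norm to $L$-functions}\label{sec:norm}
For $\sigma\in\Sigma$, and with $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, define
\[
L(s,\sigma)=\sum_{m,n\ge1}\frac{\lambda_F(m,n)\lambda_f(n)}{(m^2n)^{s-it}},
\qquad
L_\infty(s,\sigma)=\prod_{j=1}^3
\Gamma_\R(s+i\alpha_j-iX)\Gamma_\R(s+i\alpha_j-iY).
\]
The product $L_\infty L$ is entire and bounded in vertical strips, and its
values at $s$ and $1-\bar s$ are complex conjugates \cite[\S12.3]{Gol}. The
analytic conductor at $s=\half$ is
\[
Q(\sigma)=q_1q_2q_3,\qquad q_j=(1+|X-\alpha_j|)(1+|Y-\alpha_j|).
\]

\begin{lemma}\label{lem:unfold}
Suppose that $W(\mathbf n(x)h)=e(x)W(h)$, and let
\begin{equation}\label{eq:Poincare}
P(h)=\sum_{m,n\ge1}\frac{c(m,n)}{mn}
\sum_{\gamma\in U_2(\Z)\bs\Gamma}W(\delta_{m,n}\gamma h).
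\end{equation}
Then for $\varphi\in\mathcal B_\sigma$ we have, assuming absolute convergence,
\[
\int_{\Gamma\bs H}P\overline\varphi\,dh
=\sum_{m,n\ge1}\frac{c(m,n)\lambda_f(n)}{(m^2n)^{1/2-it}}
\int_{U_2\bs H}W\overline{V_\varphi}\,dh .
\]
\end{lemma}
\begin{proof}
Unfold the sum over $\gamma$, and integrate over $x$ using
\eqref{eq:GL2Fourier}. Then put $h'=\delta_{m,n}h$. On $U_2\bs H$ we have
$dh=n\,dh'$, and $V_\varphi(\diag(n,1)h)=m^{-2it}V_\varphi(h')$.
\end{proof}

The function $W_F$ is $A_F(1,1)$ times Jacquet's Whittaker function. Likewise
$|\det|^{-it}V_{\varphi_\sigma}$ is Jacquet's function
$2\sqrt yK_{i\tau}(2\pi y)/\Gamma_\R(1+2i\tau)$ times a number of fixed
modulus, since $\int_0^\infty K_{i\tau}(2\pi y)^2dy=\pi/(8\cosh\pi\tau)$ and
$|\Gamma_\R(1+ix)|^{-2}=\cosh(\pi x/2)$. The archimedean Rankin--Selberg
integral therefore takes the following form; see \cite[\S1]{FS} for this
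normalization.

\begin{proposition}[\cite{Bum}, {\cite[Theorem 3.4]{Sta}}]\label{prop:Stade}
For large $\operatorname{Re}s$,
\[
\int_{U_2\bs H}W_F\overline{V_{\varphi_\sigma}}\,|\det h|^{s-1/2}dh
=\theta_\sigma A_F(1,1)L_\infty(s,\sigma).
\]
Here $\theta_\sigma$ does not depend on $s$, and $|\theta_\sigma|^2$ is an
absolute constant times
$\cosh\frac{\pi(X-Y)}2\prod_{j<k}\cosh\frac{\pi(\alpha_j-\alpha_k)}2$.
\end{proposition}

\begin{proposition}\label{prop:norm}
We have
\[
N(F)\ll|A_F(1,1)|^2\int_\Sigma\frac{|L(\half,\sigma)|^2}{Q(\sigma)^{1/2}}\,
e^{-\pi\max(0,\,|X|-T,\,|Y|-T)}\,d\sigma .
\]
\end{proposition}
\begin{proof}
The cusp form $F$ decays rapidly on $\Gamma\bs H$. It is orthogonal to the
functions of $|\det h|$, because after unfolding \eqref{eq:Fourier} the
$x$-integral vanishes. Apply Lemma \ref{lem:unfold} to $F|\det|^{s-1/2}$ with
$\operatorname{Re}s$ large, and continue analytically to $s=\half$. Theorem
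\ref{thm:spec} then gives
\[
N(F)\asymp|A_F(1,1)|^2\int_\Sigma
|\theta_\sigma L_\infty(\half,\sigma)L(\half,\sigma)|^2d\sigma .
\]
For this proof take $\alpha_1\ge\alpha_2\ge\alpha_3$. By Stirling's formula,
$|\theta_\sigma L_\infty(\half,\sigma)|^2\asymp Q(\sigma)^{-1/2}e^{-\pi J/2}$,
where
\[
J=\big(|X-\alpha_2|+|Y-\alpha_2|-|X-Y|\big)
+\sum_{x\in\{X,Y\}}\big(|x-\alpha_1|+|x-\alpha_3|-(\alpha_1-\alpha_3)\big).
\]
The first bracket is nonnegative. The second is twice the distance from $x$ to
the interval $[\alpha_3,\alpha_1]\subset[-T,T]$.
\end{proof}

\section{The mean value estimate}\label{sec:mean}
For $M\ge1$ and a smooth function $\eta$ supported in $[\half,2]$, let
\[
\mathcal A_\sigma(M,\eta)=\sum_{m,n\ge1}
\frac{\lambda_F(m,n)\lambda_f(n)}{(m^2n)^{1/2-it}}\,\eta\Big(\frac{m^2n}M\Big).
\]
Put $D_{jk}=1+|X+Y-\alpha_j-\alpha_k|$. The work of the paper lies in the
following estimate.

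\begin{theorem}\label{thm:mean}
Order the $\alpha_j$ in any way. For $q,D\ge1$, let $\Sigma(q,D)$ be the set of
$\sigma\in\Sigma$ with $q_1\le q$ and $D_{12}\le D$. Then
\[
\int_{\Sigma(q,D)}|\mathcal A_\sigma(M,\eta)|^2d\sigma
\ll(TqDM)^\eps\,\|\eta\|_{C^{14}}^2\,(M+K^{1/2}),
\]
where $K=qD^2d_{12}d_{13}+q^2DT+q^3+q^2D^2$.
\end{theorem}

The freedom to order the parameters lets us compare $K$ with the conductor.

\begin{lemma}\label{lem:order}
Suppose that $|X|,|Y|\le Z$, where $Z\ge T$. Order the $\alpha_j$ so that
$q_1\le\min(q_2,q_3)$ and $D_{12}\le D_{13}$. If $q\asymp q_1$ and
$D\asymp D_{12}$, then $K\ll(Z/T)Q(\sigma)$.
\end{lemma}
\begin{proof}
For $j=2,3$ consider the identity
\[
(\alpha_1-\alpha_j)(\alpha_1+\alpha_j-X-Y)
=(\alpha_1-X)(\alpha_1-Y)-(\alpha_j-X)(\alpha_j-Y).
\]
The right side is at most $q_1+q_j$ in absolute value. By the triangle
inequality, so is each factor on the left. Hence
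$d_{1j}D\ll d_{1j}D_{1j}\ll q_j$. This bounds the first term of $K$ by
$O(q_1q_2q_3)$. By \eqref{eq:T} it also gives $DT\ll\max(q_2,q_3)$, which does
the same for the second term. The third is $O(q_1q_2q_3)$ because $q_1$ is
minimal. The fourth is $D/T\ll Z/T$ times the second.
\end{proof}

\begin{corollary}\label{cor:moment}
For $Z\ge T$ we have
\[
\int_{|X|,|Y|\le Z}\frac{|L(\half,\sigma)|^2}{Q(\sigma)^{1/2}}\,d\sigma
\ll(Z/T)^{1/2}Z^\eps .
\]
\end{corollary}
\begin{proof}
Sort the $\sigma$ into $O(\log^3Z)$ classes, according to the ordering in Lemma
\ref{lem:order} and the least powers of two $q,D,Q$ with $q_1\le q$,
$D_{12}\le D$ and $Q(\sigma)\le Q$. Fix a nonempty class $\mathcal C$. It lies
in $\Sigma(q,D)$, and $K\ll(Z/T)Q$.

Choose a smooth $\eta$ supported in $[\half,2]$ with $\sum_M\eta(x/M)=1$ for
$x\ge1$, where $M=1,2,4,\dots$, and put $\eta_s(x)=x^{-s}\eta(x)$. The
approximate functional equation \cite[Theorem 5.3]{IK} gives
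\[
|L(\half,\sigma)|\le\frac1\pi\sum_M\Big|\int_{(c)}
\frac{L_\infty(\half+s,\sigma)}{L_\infty(\half,\sigma)}\,
M^{-s}\mathcal A_\sigma(M,\eta_s)\,e^{s^2}\frac{ds}s\Big| .
\]
Each $\mathcal A_\sigma$ is a finite sum, so $c>0$ may depend on $M$. Take
$c=\eps$ if $M\le Q^{1/2}$, and $c=1$ otherwise. The ratio of gamma factors is
$\ll Q^{c/2}e^{O(|s|)}$ by Stirling's formula, and
$\|\eta_s\|_{C^{14}}\ll(1+|s|)^{14}$. Minkowski's inequality and Theorem
\ref{thm:mean} now give
\[
\Big(\int_{\mathcal C}|L(\half,\sigma)|^2d\sigma\Big)^{1/2}
\ll\sum_M\Big(\frac{Q^{1/2}}M\Big)^c(ZM)^{\eps}(M+K^{1/2})^{1/2}
\ll Z^{O(\eps)}\Big(\frac{ZQ}T\Big)^{1/4}.
\]
Square this, divide by $Q^{1/2}$, and sum over the classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{prop:norm} with Corollary \ref{cor:moment} for
$Z=2^{j+1}T$, $j\ge0$. This gives
\[
N(F)\ll|A_F(1,1)|^2\sum_{j\ge0}e^{-\pi(2^j-1)T}\,2^{j/2}(2^jT)^\eps
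\ll T^\eps|A_F(1,1)|^2.\qedhere
\]
\end{proof}

It remains to prove Theorem \ref{thm:mean}. From now on the ordering and the
numbers $q$ and $D$ are fixed, and we set
\begin{equation}\label{eq:S}
S=\frac qD,\qquad \Lambda=\frac{d_{12}d_{13}}S+T+S .
\end{equation}
We allow $S<1$.

\section{The test vectors}\label{sec:test}
Let $\omega$ be a smooth function supported in $[1,2]^3$. In the coordinates
\eqref{eq:Bruhat}, define
\[
W^\omega(h)=e(x)\,S^{1/2}y^{i\alpha_1}b_2^{i\alpha_2}\,\omega(y/S,b_1,b_2),
\]
and extend it by zero to $H$. By Theorem \ref{thm:Kir} there is a unique
$\phi_\omega\in\pi$ whose Whittaker function restricts to $W^\omega$, and
$\|\phi_\omega\|\le\|\omega\|_{C^0}$. Its translate by $[u]$ corresponds to the
function
\[
W^\omega_u(h):=W_{\phi_\omega}(h[u])=e(b\cdot u)W^\omega(h).
\]
Our first lemma says that these translates detect all of $\Sigma(q,D)$. It
takes the place of the Kuznetsov formula. Write
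\[
\|W\|_\sigma^2=\sum_{\varphi\in\mathcal B_\sigma}
\Big|\int_{U_2\bs H}W\overline{V_\varphi}\,dh\Big|^2 .
\]

\begin{lemma}\label{lem:lower}
Fix $\omega\ne0$. There is $c_0>0$, depending only on $\omega$, such that
\[
\int_{|u|\le c_0D}\|W^\omega_u\|_\sigma^2\,du\gg_\omega S^{-1}
\qquad\text{for every }\sigma\in\Sigma(q,D).
\]
\end{lemma}
\begin{proof}
Put $p_b=\left(\begin{smallmatrix}1&0\\b_1&b_2\end{smallmatrix}\right)$ and
\[
g_b(y)=\frac{W^\omega(\diag(y,1)p_b)}{|yb_2|}
=S^{-1/2}y^{i\alpha_1}b_2^{i\alpha_2}\,\omega^\flat(y/S,b),
\qquad \omega^\flat(y,b)=\frac{\omega(y,b)}{yb_2}.
\]
Regard $g_b$ as a smooth vector in the Kirillov model of $\sigma$. Then
$\xi(b)=\sigma(p_b)^{-1}g_b$ is a smooth, compactly supported function from
$\R^2$ to $L^2(\R^\times,d^\times y)$. By \eqref{eq:Bruhat} and unitarity,
\[
\int_{U_2\bs H}W^\omega_u\overline{V_\varphi}\,dh
=\int e(b\cdot u)\langle g_b,\sigma(p_b)\varphi\rangle\,db
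=\langle\widehat\xi(u),\varphi\rangle,
\qquad\widehat\xi(u)=\int e(b\cdot u)\xi(b)\,db .
\]
Thus $\|W^\omega_u\|_\sigma=\|\widehat\xi(u)\|$, and Plancherel's formula gives
\begin{equation}\label{eq:mass}
\int_{\R^2}\|W^\omega_u\|_\sigma^2\,du=\int\|g_b\|^2db\asymp S^{-1}.
\end{equation}
Next, from $\partial(p^{-1})=-p^{-1}(\partial p)p^{-1}$ we find
\begin{align*}
\sigma(p_b)\,\partial_{b_1}\xi&=(\partial_{b_1}-E_{21})g_b,\\
\sigma(p_b)\,\partial_{b_2}\xi&=b_2^{-1}(b_2\partial_{b_2}-E_{22}+b_1E_{21})g_b .
\end{align*}
Clearly $\|\partial_{b_1}g_b\|\ll S^{-1/2}$. By \eqref{eq:GL2Lie},
\[
\|E_{21}g_b\|\ll(q_1/S)S^{-1/2},\qquad
\|(b_2\partial_{b_2}-E_{22})g_b\|\ll D_{12}S^{-1/2}.
\]
Since $q_1/S\le D$ and $1\le D_{12}\le D$, both derivatives of $\xi$ have norm
$O(DS^{-1/2})$. A second use of Plancherel's formula gives
$\int|u|^2\|W^\omega_u\|_\sigma^2\,du\ll D^2/S$. So for large $c_0$, the region
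$|u|>c_0D$ carries at most half of \eqref{eq:mass}.
\end{proof}

The second lemma bounds the derivatives of $\phi_\omega$. Only the directions
$E_{31}$ and $E_{32}$ require care.

\begin{lemma}\label{lem:deriv}
We have
\[
\|E_{31}\phi_\omega\|+\|E_{32}\phi_\omega\|\ll\Lambda\|\omega\|_{C^3},
\qquad
\|\phi_\omega\|_4\ll(T+S+S^{-1})^{O(1)}\|\omega\|_{C^{12}} .
\]
\end{lemma}
\begin{proof}
Let $\ell(\phi)=W_\phi(1)$ and $\kappa=2\pi i$, so that
$\ell E_{12}=\ell E_{23}=\kappa\ell$ and $\ell E_{13}=0$. Apply $\ell$ to
\eqref{eq:Capelli}. Since $C_{11}$ commutes with $E_{23}$ and $E_{32}$, we get
\[
\ell\big(C_{11}C_{22}C_{33}-\kappa E_{32}C_{11}-\kappa E_{21}C_{33}
+\kappa^2E_{31}\big)=\ell\prod_j(i\alpha_j-z).
\]
This is an identity of polynomials in $z$. We may therefore write the powers of
$z$ on the right and replace $z$ by $E_{11}-1$, which kills the first two
terms. We may also compare the coefficients of $z$. With $e_2$ the second
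elementary symmetric polynomial, the two results are
\begin{align}
\kappa^2\ell E_{31}&=\ell\Big(\prod_j(i\alpha_j+1-E_{11})
+\kappa E_{21}(E_{33}-E_{11}+2)\Big),\label{eq:E31}\\
\kappa\,\ell E_{32}&=\ell\big(e_2(E_{11}-1,E_{22},E_{33}+1)
-e_2(i\alpha_1,i\alpha_2,i\alpha_3)-\kappa E_{21}\big).\label{eq:E32}
\end{align}

Let $h=\left(\begin{smallmatrix}y&0\\b_1&b_2\end{smallmatrix}\right)$. Say that
an element $\mathcal E$ of the enveloping algebra has \emph{size} $R$ if
$\ell(\mathcal E\pi(h)\phi_\omega)=R\,W^{\mathcal D\omega}(h)$ for all such $h$
and all $\omega$. Here $\mathcal D$ is to be a differential operator of order
at most $3$, whose coefficients and their derivatives are $O(1)$ on $[1,2]^3$.

The elements $E_{12},E_{13},E_{23}$ have size $1$. The elements
$E_{11},E_{22},E_{21}$ differentiate $h$ on the left, so they act on
$W^\omega(h)$ by
\[
y\partial_y,\qquad b_1\partial_{b_1}+b_2\partial_{b_2},\qquad y\partial_{b_1},
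\]
respectively. Also $E_{33}=-E_{11}-E_{22}$ on $\pi$. Hence each
$E_{jj}-i\alpha_j$ has size $1$, and $E_{21}$ has size $S$. A product of at
most three of these four elements acts by composing the operators in reverse
order, so the sizes multiply. In \eqref{eq:E31} the three factors of the
product have sizes $1,d_{12},d_{13}$. In \eqref{eq:E32} the terms quadratic in
the $\alpha_j$ cancel. Therefore
\[
E_{31}\text{ has size }d_{12}d_{13}+ST,\qquad E_{32}\text{ has size }T+S .
\]

Finally, viewing $h$ as an element of $G$, we have
\[
W_{E_{ij}\phi_\omega}(h)
=\sum_{k,l}h_{ki}(h^{-1})_{jl}\,\ell(E_{kl}\pi(h)\phi_\omega).
\]
On the support of $W^\omega$ the entries of $h$ are $O(1+S)$, the first column
of $h^{-1}$ is $O(1/S)$, and its other columns are $O(1)$. The same bounds hold
for their derivatives in $(y/S,b)$. If $i=3$ and $j\le2$, then only $k=3$ and
$l\le2$ occur, and the first estimate follows. In general, uniqueness in
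Theorem \ref{thm:Kir} shows that $E_{ij}\phi_\omega=\phi_{\omega'}$, where
$\|\omega'\|_{C^k}\ll_k(T+S+S^{-1})^{O(1)}\|\omega\|_{C^{k+3}}$. Applying this
four times gives the second estimate.
\end{proof}

\section{Unfolding along the two parabolic subgroups}\label{sec:upper}
In this section $\phi\in\pi$ is arbitrary. Our goal is the following bound.

\begin{proposition}\label{prop:upper}
Let $B\ge\Lambda$ and $B^{-1}\le r\le B$. Suppose that $\|\phi\|\le1$,
$\|E_{31}\phi\|+\|E_{32}\phi\|\le\Lambda$ and $\|\phi\|_4\le B$. Then for every
$R>0$,
\[
\int_{\substack{\Gamma\bs H\\ r/2\le|\det h|\le8r}}\int_{|u|\le R}
|\phi(h[u])|^2du\,dh\ll B^\eps\big(r^{-1}+R^2+R^{3/2}\Lambda^{1/2}\big).
\]
\end{proposition}

We need two lemmas. The function $u\mapsto\phi([u]h)$ is $\Z^2$-periodic.
Define
\[
\Phi(h)=\int_{\R^2/\Z^2}|\phi([u]h)|^2du,\qquad
\mathcal R(\phi)=\int_{\Gamma\bs H}\Phi(h)|\det h|^\eps dh,
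\]
noting that $\Phi$ is left $\Gamma$-invariant.

\begin{lemma}\label{lem:RS}
We have $\mathcal R(\phi)\ll T^\eps\|\phi\|^{2-\eps}\|\phi\|_3^\eps$.
\end{lemma}
\begin{proof}
Rewrite \eqref{eq:Fourier} as a sum over $m\ge1$, $n\ne0$ and
$\gamma\in U_2(\Z)\bs SL_2(\Z)$. At $g=[u]h$, each term depends on $u$ through
the character $e(m(\gamma u)_2)$, and distinct pairs $(m,\gamma)$ give distinct
characters. Apply Parseval's formula in $u$, unfold the sum over $\gamma$, and
apply Parseval's formula in $x$. The substitution $h'=\delta_{m,n}h$ then gives
\[
\mathcal R(\phi)=\sum_{m,n\ge1}\frac{|\lambda_F(m,n)|^2}{(m^2n)^{1+\eps}}
\int_{U_2\bs H}|W_\phi(h)|^2|\det h|^\eps dh .
\]
By \eqref{eq:RS} and H\"older's inequality, it suffices to show that
$\int|W_\phi(h)\det h|^2dh\ll\|\phi\|_3^2$. Write $h$ as in
\eqref{eq:Iwasawa}, and let $\mathcal E=\Ad(k^{-1})(E_{12}E_{23}^2)$. Then
$W_{\mathcal E\phi}(h)=(2\pi i)^3a_1a_2W_\phi(h)$. Since $\mathcal E$ is a
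combination of words of length three with bounded coefficients, the claim
follows.
\end{proof}

An integral over all of $U_3(\Z)\bs U_3$ can be unfolded along either maximal
parabolic subgroup. The next lemma uses the second one, and takes the place of
the Voronoi formula. Let
\[
I(\phi)=\int_{[\frac12,16]^2}\int_{U_3(\Z)\bs U_3}
|\phi(\nu\diag(a_1,a_2,1))|^2\,d\nu\,d^\times a_1\,d^\times a_2 .
\]

\begin{lemma}\label{lem:horo}
We have
$I(\phi)\ll\mathcal R(\phi^*)
+\mathcal R(\phi^*)^{1/2}\mathcal R((E_{32}\phi)^*)^{1/2}$.
\end{lemma}
\begin{proof}
The automorphism $*$ preserves $U_3$ and $U_3(\Z)$. It sends $\diag(a_1,a_2,1)$
to a scalar multiple of $a'=\diag(a_1,a_1/a_2,1)\in H$. So the inner integral
in $I(\phi)$ equals
\[
\int_0^1\int_{\R^2/\Z^2}|\phi^*([u]\mathbf n(x)a')|^2du\,dx .
\]
By the fundamental theorem of calculus,
\begin{equation}\label{eq:Gal}
|\phi^*(g)|^2\le\int_0^1\big(|\phi^*|^2+2|\phi^*||E_{21}\phi^*|\big)
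\big(g\exp(vE_{21})\big)\,dv .
\end{equation}
Insert this, and put $h=\mathbf n(x)a'\exp(vE_{21})$. The variables
$x,a_1,a_2,v$ are coordinates on an open subset of $H$, and they range over a
fixed compact set. On that set $|\det h|\asymp1$, and their measure is
comparable to $dh$. The set meets each $\Gamma$-orbit $O(1)$ times. The lemma
now follows from Cauchy's inequality and $E_{21}\phi^*=-(E_{32}\phi)^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Take a fundamental domain for $\Gamma\bs H$ on which $|x|\le\half$ and
$a_2\le2a_1$, in the coordinates \eqref{eq:Iwasawa}. Let $\mathcal F$ be the
part of it with $r/2\le a_1a_2\le8r$. If $h\in\mathcal F$ and $|u|\le R$, then
$hu$ lies in a rectangle with sides $4a_1R$ and $2a_2R$. Covering this
rectangle by unit squares gives
\begin{equation}\label{eq:fold}
\int_{|u|\le R}|\phi([hu]h)|^2du
\ll\frac{(1+a_1R)(1+a_2R)}{a_1a_2}\,\Phi(h)
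\ll\Big(\frac1r+R^2+\frac R{a_2}\Big)\Phi(h).
\end{equation}
Since $T\le\Lambda\le B$, Lemma \ref{lem:RS} gives
\begin{equation}\label{eq:total}
\int_{\mathcal F}\Phi(h)\,dh\ll B^{O(\eps)} .
\end{equation}
This disposes of the first two terms in \eqref{eq:fold}.

For the third term we need a better bound when $a_2$ is small. Let
\[
A_0=\min\big(r^{1/2},(r/\Lambda)^{1/3}\big),\qquad A=2^{-j}A_0\quad(j\ge0),
\]
and let $\mathcal F_j$ be the part of $\mathcal F$ with $A/2<a_2\le A$. On
$\mathcal F_j$ we have $r/(2A)\le a_1\le16r/A$. Hence \eqref{eq:Iwasawa} gives
\[
\int_{\mathcal F_j}\Phi(h)\,dh\ll\frac{A^2}r\sup_{k\in O_2(\R)}I(\phi_k),
\qquad \phi_k=\pi(g)\phi,\quad g=\diag(r/A,A)k\in H .
\]
Now $\Ad(g^{-1})E_{32}=A(k_{21}E_{31}+k_{22}E_{32})$, and the entries of
$g^{\pm1}$ are at most $(2^jB)^{O(1)}$. The norm on $\pi$ is invariant, so
\[
\|\phi_k\|\le1,\qquad\|E_{32}\phi_k\|\le A\Lambda,\qquad
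\|\phi_k\|_4\ll(2^jB)^{O(1)} .
\]
Lemmas \ref{lem:RS} and \ref{lem:horo}, together with \eqref{eq:star} and
$A\ge(2^jB)^{-1}$, give $I(\phi_k)\ll(2^jB)^{O(\eps)}(1+A\Lambda)$. By the
choice of $A_0$,
\begin{equation}\label{eq:cusp}
\int_{\mathcal F_j}\Phi(h)\,dh
\ll(2^jB)^{O(\eps)}\Big(\frac{A^2}r+\frac{A^3\Lambda}r\Big)
\ll4^{-j}(2^jB)^{O(\eps)} .
\end{equation}
Use \eqref{eq:total} where $a_2>A_0$, and \eqref{eq:cusp} elsewhere. The sum
over $j$ converges geometrically, and we obtain
\[
\int_{\mathcal F}\frac R{a_2}\Phi(h)\,dh\ll B^{O(\eps)}\frac R{A_0}
\le B^{O(\eps)}\big(Rr^{-1/2}+R(\Lambda/r)^{1/3}\big).
\]
Finally, $Rr^{-1/2}\le r^{-1}+R^2$ and
$R(\Lambda/r)^{1/3}\le r^{-1}+R^{3/2}\Lambda^{1/2}$.
\end{proof}

\section{Proof of the mean value estimate}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:mean}]
Fix $\omega\ne0$ once and for all, and put $r=S/M$. Let $P_u$ be the series
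\eqref{eq:Poincare} with $W=W^\omega_u$ and
$c(m,n)=\lambda_F(m,n)\eta(m^2n/M)$. It is smooth and compactly supported on
$\Gamma\bs H$. As $W^\omega$ is supported where $S\le\det h\le4S$, the function
$P_u$ vanishes unless $r/2\le|\det h|\le8r$. By Lemma \ref{lem:unfold} and
Theorem \ref{thm:spec},
\[
\int_\Sigma|\mathcal A_\sigma(M,\eta)|^2\,\|W^\omega_u\|_\sigma^2\,d\sigma
\le\int_{\Gamma\bs H}|P_u(h)|^2dh .
\]
Integrating over $|u|\le c_0D$ and using Lemma \ref{lem:lower}, we get
\begin{equation}\label{eq:Bessel}
\int_{\Sigma(q,D)}|\mathcal A_\sigma(M,\eta)|^2d\sigma
\ll S\int_{\substack{\Gamma\bs H\\ r/2\le|\det h|\le8r}}
\int_{|u|\le c_0D}|P_u(h)|^2du\,dh .
\end{equation}

Next we express $P_u$ through vectors of $\pi$. Mellin inversion gives
$\eta(x)=\int_\R\widetilde\eta(v)x^{-iv}dv$, with
$\widetilde\eta(v)\ll(1+|v|)^{-14}\|\eta\|_{C^{14}}$. For
$h'=\delta_{m,n}\gamma h$ we have
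\[
\frac{m^2n}M=\frac{|\det h'|}S\cdot\frac r{|\det h|}.
\]
Also $(|\det|/S)^{-iv}W^\omega=W^{\omega_v}$, where
$\omega_v(y,b)=(yb_2)^{-iv}\omega(y,b)$. Comparing with \eqref{eq:Fourier},
which here has only finitely many nonzero terms, we find
\[
P_u(h)=\int_\R\widetilde\eta(v)\Big(\frac{|\det h|}r\Big)^{iv}
\phi_{\omega_v}(h[u])\,dv .
\]
By Lemma \ref{lem:deriv}, a fixed multiple of $(1+|v|)^{-12}\phi_{\omega_v}$
satisfies the hypotheses of Proposition \ref{prop:upper}, with
$B=(TqDM)^{O(1)}$. By Minkowski's inequality, \eqref{eq:Bessel} is therefore
\[
\ll B^\eps\,\|\eta\|_{C^{14}}^2\,S\big(r^{-1}+D^2+D^{3/2}\Lambda^{1/2}\big).
\]
We have $S/r=M$, and \eqref{eq:S} gives $SD^2=qD$ and
$S^2D^3\Lambda=qD^2d_{12}d_{13}+q^2DT+q^3$. This proves Theorem
\ref{thm:mean}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
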